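\documentclass[10pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}
\begin{document}
\title[The first nonzero Steklov eigenvalue]{A convexity proof of the sharp upper bound for the first nonzero Steklov eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a smoothly bounded, relatively compact domain in a noncompact rank-1 symmetric space, and let $B(R)$ be a geodesic ball of the same volume. Binoy and Santhanam proved that their first nonzero Steklov eigenvalues satisfy
$$
\nu_1(\Omega)\leq\nu_1(B(R)),
$$
with equality only when $\Omega$ is a geodesic ball. We give a short proof based on one integral identity along geodesic rays. With the Cauchy--Schwarz inequality the identity yields $\nu_1(B(R))$, and with Jensen's inequality it yields the bound and its equality case. No differential equation is solved and no rearrangement is made. We also recover the comparison theorem of the same authors for nonpositively curved manifolds, with the constant given by their proof.
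\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega$ be a bounded domain in a complete Riemannian manifold $\overline{M}$ of dimension $n\geq2$, with smooth boundary $M$ and outer unit normal $\eta$. A real number $\nu$ is a Steklov eigenvalue of $\Omega$ if
\begin{equation*}
\Delta h=0\ \ \text{in }\Omega,\qquad \frac{\partial h}{\partial\eta}=\nu h\ \ \text{on }M
\end{equation*}
has a nonzero solution. The eigenvalues form a sequence $0=\nu_0<\nu_1\leq\nu_2\leq\cdots$, and
\begin{equation}\label{var}
\nu_1(\Omega)=\min\left\{\frac{\int_\Omega\|\nabla h\|^2}{\int_Mh^2}\ \Big|\ \int_Mh=0\right\}.
\end{equation}

Weinstock \cite{w} showed that the disc maximizes $\nu_1$ among simply connected planar domains of given perimeter. Under a volume constraint, the maximality of balls was proved by Escobar \cite{e} for simply connected domains in two dimensional space forms, and by Brock \cite{b} for arbitrary domains in $\mathbb{R}^n$. Binoy and Santhanam \cite{bs} obtained the following theorem, whose proof we simplify.

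\begin{theorem}\label{thm1}
Let $\overline{M}$ be a noncompact rank-1 symmetric space with $-4\leq K_{\overline{M}}\leq-1$. If $\Omega\subset\overline{M}$ is a bounded domain with smooth boundary and $B(R)$ is a geodesic ball with $\Vol(B(R))=\Vol(\Omega)$, then
$$
\nu_1(\Omega)\leq\nu_1(B(R)).
$$
Equality holds exactly when $\Omega$ is a geodesic ball of radius $R$.
\end{theorem}

The proof in \cite{bs} finds the eigenfunctions of the ball by separation of variables and uses them as test functions on $\Omega$, as Weinberger \cite{we} did for the Neumann problem. The numerator and the denominator of \eqref{var} are then rearranged separately. Each needs a monotonicity lemma involving the radial part $g$ of the eigenfunctions, and the one for the numerator is checked space by space. Castillon and Ruffini \cite{cr} proved a quantitative form of the theorem. They construct the radial parts of all the modes by power series, order the eigenvalues by a Riccati comparison, and apply a weighted isoperimetric inequality. Li, Wang and Wu gave a direct proof of the monotonicity, by differentiating, substituting the second order equation for $g$ and completing squares. They treat space forms in \cite{lww1}, and the Robin problem in all noncompact rank-1 spaces in \cite{lww2}.

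We keep the test functions of \cite{bs} and replace the other steps. Let $\phi$ be the volume density, $H=\phi'/\phi$ and $V=\int_0^r\phi$. The value $\nu_1(B(R))=(\phi/V-H)(R)$ comes from the Cauchy--Schwarz inequality on each ray, with no construction or comparison of Steklov modes. The bound for $\Omega$ comes from a single use of Jensen's inequality, for $(\nu_1(\Omega)+H)V^2/\phi-V$ as a function of $V$. The convexity needed here is the integrated form of the monotonicity lemmas above. The gain is that in this form it requires no computation with $g$: a square divided by a positive concave function is convex, and the concavity of $\phi$ and $\phi/H$ in the variable $V$ can be read off from their formulas.

Working ray by ray is an older idea. Radial projection and convexity in the volume variable underlie the Euclidean weighted isoperimetric inequality of Betta, Brock, Mercaldo and Posteraro \cite{bbmp}. The outermost boundary point on each ray is used in \cite{bs} for the denominator of \eqref{var}; we use it for the numerator too. Meng \cite{m} applies raywise convexity, deduced from monotonicity lemmas, to Neumann eigenvalues.

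We turn to the comparison theorem of \cite{bs}. Let $\mathbb{M}(k)$ be the simply connected $n$-dimensional space form of curvature $k$.

\begin{theorem}\label{thm2}
Let $\overline{M}$ be complete and simply connected with $K_{\overline{M}}\leq k$, where $k=-\delta^2$ or $0$. If $\Omega\subset\overline{M}$ is a bounded domain with smooth boundary and $B_k(R)\subset\mathbb{M}(k)$ is a geodesic ball of the same volume, then
$$
\nu_1(\Omega)\leq C_k\,\nu_1(B_k(R)),
$$
where $C_k\geq1$ is given by \eqref{ck}. Equality holds exactly when $\Omega$ is isometric to $B_k(R)$.
\end{theorem}

The constant \eqref{ck} is the one defined in \cite{bs}. It is said there to depend only on the volume and the dimension, but it also depends on the manifold, as noted in \cite{lww1}. We therefore do not make that assertion; see remark \ref{rem}.

For Jacobi fields and the Rauch comparison theorem, see \cite{dc}.

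\section{First eigenvalue of a geodesic ball}\label{s2}
Let $\overline{M}$ be the hyperbolic space of real dimension $n$ over $\mathbb{K}=\mathbb{R},\mathbb{C},\mathbb{H}$ or $\mathbb{C}a$, and put $d=\dim_{\mathbb{R}}\mathbb{K}\leq n$. As theorem \ref{thm1} is scale invariant, we give real hyperbolic space curvature $-1$. Fix $p\in\overline{M}$. Let $U$ be the unit sphere of $T_p\overline{M}$, with its round metric and measure $du$, and let $(r,u)$ be the polar coordinates of $\exp_p(ru)$.

We use the standard description of the metric (see \cite{as} or \cite[Section 2]{cr}). The geodesic sphere $S(r)$ is obtained from $U$ by multiplying lengths by $\sinh r\cosh r$ along the Hopf fibres, which are great $(d-1)$-spheres, and by $\sinh r$ orthogonally to them. Thus the volume element is $\phi(r)\,dr\,du$, where $\phi=\sinh^{n-1}r\cosh^{d-1}r$. For a function $f$ on $U$,
\begin{equation}\label{grad}
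\|\nabla^{S(r)}f\|^2=\frac{\|\nabla^Uf\|^2}{\sinh^2r}-\frac{\|\nabla^Ff\|^2}{\cosh^2r},
\end{equation}
where $\nabla^Ff$ is the component of $\nabla^Uf$ along the fibres. Set
$$
H=\frac{\phi'}{\phi}=(n-1)\coth r+(d-1)\tanh r,\qquad V=\int_0^r\phi,\qquad g=\frac{V}{\phi}.
$$
The function $g$ is smooth on $[0,\infty)$ and $g(0)=0$. By \eqref{grad}, the coordinates $u_1,\dots,u_n$ of $u$ in an orthonormal basis satisfy
$$
\sum_i\|\nabla^{S(r)}u_i\|^2=\frac{n-1}{\sinh^2r}-\frac{d-1}{\cosh^2r}=-H'>0.
$$
Hence the locally Lipschitz functions $h_i=g(r)u_i$ satisfy
\begin{equation}\label{test}
\sum_ih_i^2=g^2,\qquad\sum_i\|\nabla h_i\|^2=e,\qquad\text{where }e=(g')^2-H'g^2>0.
\end{equation}

The next lemma is the known fact that $-H'(r)$ is the spectral gap of $S(r)$ \cite{as,bb}. It is quoted in \cite{bs}; we include the short argument.

\begin{lemma}\label{gap}
If $f$ is smooth and $\int_Uf\,du=0$, then
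$$
\int_U\|\nabla^{S(r)}f\|^2\,du\geq-H'(r)\int_Uf^2\,du.
$$
\end{lemma}
\begin{proof}
For a Riemannian submersion with totally geodesic fibres, the Laplacian of the total space commutes with the Laplacian along the fibres \cite{bb}. So $L^2(U)$ has an orthonormal basis of spherical harmonics that are eigenfunctions of both. A harmonic of degree $l\geq1$ restricts to a polynomial of degree at most $l$ on each fibre, so its fibre eigenvalue is at most $l(l+d-2)$. By \eqref{grad}, its eigenvalue on $S(r)$ is at least
\[
\frac{l(l+n-2)}{\sinh^2r}-\frac{l(l+d-2)}{\cosh^2r}\geq-lH'\geq-H'.\qedhere
\]
\end{proof}

Now we come to the identity on which the proof rests. Since $\phi'=H\phi$,
$$
\big((f')^2-H'f^2\big)\phi=(f'+Hf)^2\phi-(Hf^2\phi)'.
$$
So for $f\in C^1[0,t]$ with $f(0)=0$,
\begin{equation}\label{id}
\int_0^t\big((f')^2-H'f^2\big)\phi\,dr=\int_0^t\frac{\big((f\phi)'\big)^2}{\phi}\,dr-(Hf^2\phi)(t).
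\end{equation}
For $f=g$ we have $(f\phi)'=\phi$, and this reads
\begin{equation}\label{energy}
\int_0^te\,\phi\,dr=\Big(V-\frac{HV^2}{\phi}\Big)(t).
\end{equation}
The right side equals $(g'V)(t)$, so $g'>0$.

\begin{theorem}\label{thm3}
For every $R>0$,
$$
\nu_1(B(R))=\frac{\phi(R)}{V(R)}-H(R).
$$
\end{theorem}
\begin{proof}
Call the right side $\beta$. Using the $h_i$ in \eqref{var} and summing, we get $\nu_1(B(R))\leq\beta$ from \eqref{test} and \eqref{energy}.

Conversely, let $h$ be an eigenfunction for $\nu_1(B(R))$. Its flux through each $S(r)$ is zero, so $\int_Uh(r,u)\,du$ is independent of $r$. This integral vanishes for $r=R$, hence for all $r$, and in particular $h(p)=0$. On each ray the Cauchy--Schwarz inequality gives
$$
\big(h(R,u)\phi(R)\big)^2\leq V(R)\int_0^R\frac{\big(\partial_r(h\phi)\big)^2}{\phi}\,dr.
$$
Therefore lemma \ref{gap} and \eqref{id} give
\[
\int_{B(R)}\|\nabla h\|^2\geq\int_U\int_0^R\big((\partial_rh)^2-H'h^2\big)\phi\,dr\,du\geq\beta\int_{S(R)}h^2.\qedhere
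\]
\end{proof}

\section{Proofs of theorem \ref{thm1} and theorem \ref{thm2}}
We first choose the origin, by the usual minimization argument (see \cite{fl,lww2}).

\begin{lemma}\label{center}
There is a point $p\in\overline{M}$ for which $\int_Mh_i=0$ for all $i$.
\end{lemma}
\begin{proof}
Let $G(r)=\int_0^rg$. Since $g$ is increasing and $g(0)=0$, the function $q\mapsto\int_MG(\operatorname{dist}(q,\cdot))$ is $C^1$ and tends to infinity with $q$. At a minimum point $p$ its gradient, which is $-\int_Mg(r)u$, vanishes.
\end{proof}

\begin{definition}
We call $p$ a center of mass of $M$. It need not lie in $\Omega$.
\end{definition}

Next we take $V\in[0,\infty)$ as the variable in place of $r$. Define $P$ and $Q$ by
$$
P(V)=\frac{V^2}{\phi}=g^2\phi,\qquad Q(V)=\frac{V^2}{\phi/H}.
$$
They extend continuously to $V=0$, where they vanish.

\begin{lemma}\label{convex}
$P$ is strictly convex and $Q$ is convex.
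\end{lemma}
\begin{proof}
For $V,y>0$ we have $V^2/y=\max_{c>0}(2cV-c^2y)$. So $V^2/y$ is a (strictly) convex function of $V$ whenever $y$ is a positive (strictly) concave one. Now $d\phi/dV=H$ is strictly decreasing. With $T=\tanh r$, $a=n-1$ and $b=d-1\leq a$, we have $1/H=T/(a+bT^2)$, and so
$$
\frac{d}{dV}\Big(\frac{\phi}{H}\Big)=1+\Big(\frac1H\Big)'=1+\frac{(1-T^2)(a-bT^2)}{(a+bT^2)^2}.
$$
This is decreasing too, as the numerator is positive and decreasing and the denominator is nondecreasing.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm1}]
Write $\nu=\nu_1(\Omega)$ and take polar coordinates at a center of mass $p$. By \eqref{var} and \eqref{test},
\begin{equation}\label{ray}
\nu\int_Mg^2\leq\int_\Omega e.
\end{equation}
For $u\in U$ put
$$
t(u)=\sup\{r>0\mid\exp_p(ru)\in\Omega\},\qquad v(u)=V(t(u)),
$$
with $t(u)=0$ if the ray misses $\Omega$. The function $t$ is bounded and lower semicontinuous. Since $\Omega\subset\{r\leq t(u)\}$, the mean $\bar v$ of $v$ over $U$ is at least $V(R)$. For the same reason, \eqref{energy} gives
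\begin{equation}\label{num}
\int_\Omega e\leq\int_U\big(v-Q(v)\big)\,du.
\end{equation}
The radial projection $M\setminus\{p\}\to U$ has Jacobian $|\langle\partial_r,\eta\rangle|/\phi\leq1/\phi$, and $\exp_p(t(u)u)\in M$ whenever $t(u)>0$. So the area formula gives
\begin{equation}\label{den}
\int_Mg^2\geq\int_U(g^2\phi)(t(u))\,du=\int_UP(v)\,du.
\end{equation}

Let $\Psi(s)=\nu P(s)+Q(s)-s$. Inequalities \eqref{ray}--\eqref{den} say that $\int_U\Psi(v)\,du\leq0$. By lemma \ref{convex}, $\Psi$ is strictly convex. Using $\Psi(0)=0$ and $0<V(R)\leq\bar v$, and then Jensen's inequality, we obtain
\begin{equation}\label{jensen}
\frac{\bar v}{V(R)}\,\Psi(V(R))\leq\Psi(\bar v)\leq\frac{1}{\Vol(U)}\int_U\Psi(v)\,du\leq0.
\end{equation}
By theorem \ref{thm3}, $\Psi(V(R))=P(V(R))\big(\nu-\nu_1(B(R))\big)$. Hence $\nu\leq\nu_1(B(R))$.

If $\nu=\nu_1(B(R))$, then equality holds throughout \eqref{jensen}. Strict convexity gives $v=\bar v=V(R)$, that is $t=R$, almost everywhere. As $\Omega$ is open, it lies in $B(p,R)$, and it is dense there because the volumes agree. A domain with smooth boundary is the interior of its closure, so $\Omega=B(p,R)$. The converse holds because all balls of radius $R$ are isometric.
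\end{proof}

\begin{remark}\label{forms}
Section \ref{s2} and lemma \ref{convex} also hold in $\mathbb{M}(k)$. For $k=-\delta^2$ this is the case $d=1$ rescaled, with $\phi=(\delta^{-1}\sinh\delta r)^{n-1}$. For $k=0$ we have $\phi=r^{n-1}$, the spectral gap of $S(r)$ is $(n-1)/r^2=-H'$, and $\phi/H$ is linear in $V$.
\end{remark}

\begin{proof}[Proof of theorem \ref{thm2}]
Let $\phi,H,V,g,e,P,Q$ now be the functions belonging to $\mathbb{M}(k)$. The proof of lemma \ref{center} applies in $\overline{M}$. The center $p$ is unique, since $G(r)$ has positive definite Hessian $g'\,dr^2+g\nabla^2r$. Let $E:\mathbb{M}(k)\to\overline{M}$ identify normal coordinates at the center of $B_k(R)$ with normal coordinates at $p$. Define $R'$ by $\Vol(B_k(R'))=\Vol(E^{-1}(\Omega))$, and put
\begin{equation}\label{ck}
C_k=\frac{g^2(R)\phi(R)}{g^2(R')\phi(R')}\cdot\frac{\int_{B(p,R)}e}{\int_{B_k(R)}e}.
\end{equation}
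By Rauch's theorem, $E$ does not shorten tangent vectors. Hence $R'\leq R$, $\Vol(B(p,R))\geq\Vol(\Omega)$ and $C_k\geq1$. It also follows that $\sum_i\|\nabla h_i\|^2\leq e$ and that the volume density of $\overline{M}$ is at least $\phi$. So \eqref{ray} and \eqref{den} remain true.

This time $\bar v\geq V(R')$. Since $P$ is increasing and convex, \eqref{den} gives
\begin{equation}\label{den2}
\int_Mg^2\geq\Vol(U)P(\bar v)\geq\Vol(U)\,g^2(R')\phi(R').
\end{equation}
By \eqref{energy}, $e=1-dQ/dV$, which is nonincreasing by lemma \ref{convex}. Thus $e-e(R)$ is nonnegative on $B(p,R)$ and nonpositive elsewhere, so
\begin{equation}\label{num2}
\int_\Omega e\leq\int_{B(p,R)}e-e(R)\big(\Vol(B(p,R))-\Vol(\Omega)\big)\leq\int_{B(p,R)}e.
\end{equation}
Theorem \ref{thm3} and \eqref{energy} give $\int_{B_k(R)}e=\nu_1(B_k(R))\Vol(U)\,g^2(R)\phi(R)$. Inserting \eqref{den2} and \eqref{num2} in \eqref{ray} now proves the inequality.

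In the case of equality, \eqref{den2} forces $t=R'$ almost everywhere, so $\Omega\subset B(p,R)$, and \eqref{num2} forces $\Vol(B(p,R))=\Vol(\Omega)$. As before, $\Omega=B(p,R)$. The map $E:B_k(R)\to\Omega$ shortens no vector and preserves the total volume, so it is an isometry.

Conversely, let $\Omega$ be isometric to $B_k(R)$, and let $q\in\Omega$ correspond to the center. The radial geodesics from $q$ show that $\Omega=B(q,R)$. By symmetry $q$ is a center of mass of $M$, so $q=p$. Then $R'=R$ and $C_k=1$, and equality holds.
\end{proof}

\begin{remark}\label{rem}
For $k=0$, the constant \eqref{ck} equals $1$ for every domain in $\mathbb{R}^n$ and exceeds $1$ for every domain in real hyperbolic space. So it is not determined by the volume and the dimension. A constant that is so determined, and gives equality for the balls of $\mathbb{M}(k)$, would have to be $1$. The inequality with constant $1$ is proved neither in \cite{bs} nor here. This has no bearing on theorem \ref{thm1}.
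\end{remark}

\begin{thebibliography}{99}
\bibitem{as} A. R. Aithal and G. Santhanam, \emph{Sharp upper bound for the first non-zero Neumann eigenvalue for bounded domains in rank-1 symmetric spaces}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3955--3965.

\bibitem{bb} L. B\'erard-Bergery and J.-P. Bourguignon, \emph{Laplacians and Riemannian submersions with totally geodesic fibres}, Illinois J. Math. \textbf{26} (1982), 181--200.

\bibitem{bbmp} M. F. Betta, F. Brock, A. Mercaldo and M. R. Posteraro, \emph{A weighted isoperimetric inequality and applications to symmetrization}, J. Inequal. Appl. \textbf{4} (1999), 215--240.

\bibitem{bs} Binoy and G. Santhanam, \emph{Sharp upperbound and a comparison theorem for the first nonzero Steklov eigenvalue}, J. Ramanujan Math. Soc. \textbf{29} (2014), 133--154; arXiv:1208.1690.

\bibitem{b} F. Brock, \emph{An isoperimetric inequality for eigenvalues of the Stekloff problem}, Z. Angew. Math. Mech. \textbf{81} (2001), 69--71.

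\bibitem{cr} P. Castillon and B. Ruffini, \emph{A spectral characterization of geodesic balls in non-compact rank one symmetric spaces}, arXiv:1611.06081.

\bibitem{dc} M. P. do Carmo, \emph{Riemannian Geometry}, Birkh\"auser, Boston, 1992.

\bibitem{e} J. F. Escobar, \emph{An isoperimetric inequality and the first Steklov eigenvalue}, J. Funct. Anal. \textbf{165} (1999), 101--116.

\bibitem{fl} P. Freitas and R. S. Laugesen, \emph{From Neumann to Steklov and beyond, via Robin: the Weinberger way}, Amer. J. Math. \textbf{143} (2021), 969--994.

\bibitem{lww1} X. Li, K. Wang and H. Wu, \emph{An upper bound for the first nonzero Steklov eigenvalue}, ESAIM Control Optim. Calc. Var. \textbf{31} (2025), article 5; arXiv:2003.03093.

\bibitem{lww2} X. Li, K. Wang and H. Wu, \emph{The second Robin eigenvalue in non-compact rank-1 symmetric spaces}, arXiv:2208.07546.

\bibitem{m} Y. Meng, \emph{Coupled reciprocal-sum inequalities for Neumann eigenvalues in rank-one symmetric spaces}, arXiv:2610.19837.

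\bibitem{we} H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

\bibitem{w} R. Weinstock, \emph{Inequalities for a classical eigenvalue problem}, J. Rational Mech. Anal. \textbf{3} (1954), 745--753.
\end{thebibliography}
\end{document}
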